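\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\uD}{\underline{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
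\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\SVec}{\mathtt{SVec}}
\newcommand{\Ver}{\mathtt{Ver}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\title[Picard-Vessiot theory in super and Verlinde symmetries]
{Picard-Vessiot Theory\\ in Super and Verlinde Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Masuoka (2023) proved a Galois correspondence, a characterization and a unique existence theorem for supersymmetric Picard-Vessiot extensions, in characteristic zero and under assumptions of pointedness, smoothness and finiteness. We prove all three in every characteristic other than $2$, for an arbitrary super-cocommutative Hopf superalgebra of operators, and for arbitrary families of equations. The same proofs apply in the Verlinde categories $\mathtt{Ver}_{p^n}$, for every prime $p$ and $1\le n\le\infty$. In the super case, over a base with finitely many odd generators, we show that the extensions correspond exactly to those of the associated ordinary equations, whatever the field of constants, and we compute the odd part of the Galois supergroup by linear algebra.
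\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A Picard-Vessiot (PV) extension is the analogue, for a linear differential equation, of the splitting field of a polynomial \cite{PS}. Takeuchi \cite{T} defined such extensions by a condition on the tensor square of an intermediate algebra, and so obtained a theory valid in every characteristic. Amano and Masuoka \cite{AM} included difference equations, with Artinian simple module algebras in place of fields.

Masuoka \cite{Ma} carried this approach over to superalgebras acted on by a super-cocommutative Hopf superalgebra $D$. His main results are a Galois correspondence, a characterization of PV extensions by splitting, and their unique existence \cite[Theorems 5.5, 5.9, 6.10, 8.1]{Ma}. They assume the following.
\begin{itemize}
\item[(i)] The characteristic is zero.
\item[(ii)] $D$ is pointed, and its odd primitives form a finite-dimensional space. For unique existence, $D$ is irreducible.
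\item[(iii)] The algebras, the intermediate ones included, are \emph{SUSY fields}, that is, exterior algebras on finitely many generators over a field. The extension is of finite type.
\end{itemize}
These assumptions give access to the structure theory of smooth super-torsors and their quotients \cite{MOT}. We remove (i)--(iii) by a different method, which constructs no quotient superscheme. The method also applies to the Verlinde categories, which take over the role of super-vector spaces in positive characteristic \cite{BEO}.

Among other related works, Maurischat's categorical PV theory \cite{Mau} requires a tensor functor to quasi-coherent sheaves on an ordinary scheme, and its correspondence concerns only normal subgroups. Skryabin \cite{Sk2} relates homogeneous spaces to subalgebras of the quotient ring of a Hopf algebra. Coulembier and Sherman construct homogeneous spaces of algebraic groups in categories like ours \cite{CS1}. They also extend Deligne's neutrality theorem to those categories \cite[Appendix B]{CS2}, which is a Tannakian counterpart of our existence theorem.

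\subsection{The setup}
Let $\cC$ be one of the following symmetric categories, with infinite direct sums allowed:
\begin{itemize}
\item the category $\SVec$ of super-vector spaces over any field $R$ of characteristic $\ne2$;
\item $\Ver_{p^n}$, $1\le n\le\infty$, or one of its tensor subcategories, over an algebraically closed field $R$ of characteristic $p\ge2$.
\end{itemize}
Section \ref{secCAT} lists the properties of $\cC$ that we use. Algebras are commutative algebras in $\cC$. The exception is $D$, an \emph{arbitrary} cocommutative Hopf algebra in $\cC$.

An algebra $B$ is \emph{zero-dimensional} if the ring $B_0=\Hom(\one,B)$ has Krull dimension zero. In the super case $B_0$ is the even component. Borrowing a word from difference algebra, we call a zero-dimensional $D$-simple $D$-algebra a \emph{$D$-pseudofield}. It need not be Noetherian, local or smooth. The $D$-simple SUSY fields of \cite{Ma} and the Artinian simple algebras of \cite{AM} are examples.

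Fix a $D$-pseudofield $K$, with field of constants $k=K^D$. A linear equation over $K$ is a \emph{finite $(K,D)$-module}, that is, a finitely generated $K$-module with a compatible $D$-action. A \emph{PV extension} $L|K$ is the total quotient algebra $L=\Quot(A)$ of a principal algebra $A$ (Definitions \ref{defPRI} and \ref{defPV}). It is a $D$-pseudofield with constants $k$. Its Galois group $\G(L|K)$ is an affine $k$-group scheme in $\cC$, not necessarily of finite type.

\subsection{Main results}\

\medskip\noindent
{\bf Galois correspondence} (Theorems \ref{thmGAL1} and \ref{thmGAL2}).
\emph{For every PV extension $L|K$, taking invariants is a bijection $\F\mapsto L^{\F}$ from the closed subgroup schemes of $\G(L|K)$ onto the zero-dimensional intermediate $D$-algebras. Each $L^{\F}$ is a $D$-pseudofield, and $L|L^{\F}$ is PV with group $\F$. The extension $L^{\F}|K$ is PV exactly when $\F$ is normal.}

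\medskip\noindent
{\bf Characterization} (Theorem \ref{thmCHA}).
\emph{An extension of $D$-pseudofields with the same constants is PV if and only if it is a minimal splitting extension for some family of finite $(K,D)$-modules.}

\medskip\noindent
{\bf Unique existence} (Theorem \ref{thmUEX}).
\emph{If $k$ is algebraically closed, then every family of finite $(K,D)$-modules has a PV extension, unique up to isomorphism.}

\medskip
Remark \ref{remCOMP} explains how the three theorems of \cite{Ma} follow. Some restriction on $\cC$ is necessary: the correspondence fails in the category of representations of a parabolic subgroup of $\mathsf{SL}_3$ (Example \ref{exPAR}).

For $\cC=\SVec$ we go further, and reduce existence and uniqueness over an \emph{arbitrary} field of constants to the ordinary theory. Let $\uD$ be the largest purely even Hopf subalgebra of $D$, and $\fg_1$ the space of odd primitives. Put $\ol K=K/(K_1)$ and $\wt V=V/K_1V$. The elements of $\ol K\ot\fg_1$ that induce the zero map $K_1\to\ol K$ act on $\wt V$ by odd $\ol K$-linear endomorphisms. Let $\fs(V)$ be the module of these endomorphisms.

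\medskip\noindent
{\bf Reduction} (Theorems \ref{thmRED} and \ref{thmODD}).
\emph{Suppose that $K_1$ is a finitely generated $K_0$-module. Then $L\mapsto\ol L$ is an equivalence from the PV extensions of $K$ for $V$ to the ordinary PV extensions of $(\ol K,\uD)$ for $\wt V$. The Galois supergroup $\G=\G(L|K)$ satisfies}
\[
\G_{\mathrm{ev}}=\G(\ol L|\ol K),\qquad \ol L\ot_k\Lie(\G)_1=\ol L\ot_{\ol K}\fs(V).
\]

So the odd dimension of $\G$ is read off from the coefficients of the equation. The hypothesis on $K_1$ holds for SUSY fields, and cannot be dropped (Example \ref{exINF}). Under (i)--(iii), the functor $L\mapsto\ol L$ and the first formula are in \cite[Theorem 4.15, Proposition 6.8]{Ma}. An analogous equivalence for torsors without operators is proved in \cite{MOT}. A sequel comparing the solvability of $V$ and $\wt V$ is announced in \cite{Ma}; we have not seen it.

Sections \ref{secBAS}--\ref{secPV} are preparatory. The main results are proved in Sections \ref{secGAL}--\ref{secRED}, and the key step is Proposition \ref{propKEY}.

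\section{Basics on commutative algebra in $\cC$}\label{secBAS}

\subsection{The category}\label{secCAT}
Let $\cC$ be the ind-completion of a symmetric tensor category \cite{EGNO} over a field $R$, in which every simple object has endomorphism ring $R$. Objects of finite length are called \emph{finite}; they have duals $X^\vee$. The functor $X\ot-$ is exact, and faithful if $X\ne0$. We identify $R$-vector spaces with direct sums of copies of $\one$, and call such objects \emph{ordinary}.

For an algebra $B$, let $\ol B=B/I_B$ be its largest ordinary quotient algebra. We assume the following, for all $B$.
\begin{itemize}
\item[(C1)] Each finite object lies in a finite tensor subcategory, that is, one which is closed under subquotients and has a projective generator.
\item[(C2)] Each finite subobject of $I_B$ is nilpotent.
\item[(C3)] Each element of $\ol B$ has a power in the image of $B_0$.
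\end{itemize}
If $\operatorname{char}R=0$, we assume $\cC=\SVec$. Conditions (C2) and (C3) come from Coulembier's commutative algebra in tensor categories \cite{Co1}.

\begin{lemma}
The categories listed in the Introduction satisfy \textup{(C1)--(C3)}.
\end{lemma}
\begin{proof}
This is clear for $\SVec$. The categories $\Ver_{p^n}$, $n<\infty$, are finite, and $\Ver_{p^\infty}$ is their union \cite{BEO}. They are geometrically reductive \cite[Theorem A]{Co2}: for every epimorphism $X\to\one$, some $\Sym^dX\to\one$ with $d\ge1$ splits. Applying this to a finite $X\subset B$ that maps onto a given line in $\ol B$, we get (C3).

They are also maximally nilpotent \cite[Proposition 4.1]{CFNO}: (a) if $X\not\simeq\one$ is simple, some $\Sym^dX$ is zero; (b) if $\one\to X$ is a non-split monomorphism, some power $\one\to\Sym^dX$ is zero. Divide $B$ by the sum of its nilpotent finite subobjects, and let $X$ be a finite subobject of the quotient. The socle of $X$ is ordinary by (a), and is a direct summand by (b). So $X$ is ordinary, and (C2) follows.
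\end{proof}

Let $\cC'$ be a finite tensor subcategory with projective generator $P$. For an ordinary algebra $B$, the functor $\Hom(P,-)$ identifies $B$-modules in $\operatorname{Ind}\cC'$ with right modules over $B\ot\End(P)$, compatibly with base change. The finite-dimensional algebra $\End(P)$ is split. So, for a field $\kappa\supset R$, the simple $\kappa$-modules in $\cC$ are the $\kappa\ot X$ with $X$ simple. It follows that every $\kappa$-module is flat, and faithfully flat if non-zero, and that field extensions preserve lengths.

\subsection{Spectra and modules}
Let $B\red=B/\fn_B$ be the largest reduced quotient of $\ol B$. By (C2), finite subobjects of $\fn_B$ are nilpotent. Together with (C3), this shows that $B_0\to B\red$ induces a homeomorphism of spectra \cite[Tag 0BR8]{St}. We write $\Spec B$ for either spectrum, and $\sO(f)$ for the basic open set of $f\in B_0$. For a point $x$, let $\kappa(x)$ be the residue field of $B\red$. The \emph{fibre} of a $B$-module $V$ is $V(x)=\kappa(x)\ot_BV$. Base change along an algebra morphism $\varphi$ is denoted by $\varphi^*$.

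We localize at multiplicative subsets of $B_0$ in the usual way. An element of $B_0$ is \emph{regular} if it acts on $B$ as a monomorphism, and $\Quot(B)$ is the localization at all regular elements. A module is \emph{finite} if it is a quotient of $B\ot X$ for a finite object $X$. Dualizable modules are finite and flat.

\begin{lemma}\label{lemNAK}
Let $B$ be an algebra.
\begin{itemize}
\item[(1)] If $V$ is finite and $V(x)=0$, then $V_f=0$ for some $f$ with $x\in\sO(f)$.
\item[(2)] A morphism of dualizable modules is invertible if it is so on all fibres.
\item[(3)] A flat $B$-algebra whose spectrum maps onto $\Spec B$ is faithfully flat.
\item[(4)] A finitely presented flat module is dualizable.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The module $V/\fn_BV$ lies in some $\operatorname{Ind}\cC'$. Nakayama's lemma for the $B\red$-module $\Hom(P,V/\fn_BV)$ gives $f$ with $V_f=\fn_BV_f$. By finiteness $V_f=YV_f$ for a finite, hence nilpotent, $Y\subset\fn_B$.

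(2) By (1), the morphism and its dual are epimorphisms.

(3) A non-zero module has a finite submodule with a non-zero fibre, by (1). This submodule survives the base change.

(4) A finite presentation of $V$ shows that $\underline{\Hom}_B(V,B)\ot_BY\to\underline{\Hom}_B(V,Y)$ is invertible for every flat $Y$, where $\underline{\Hom}$ is the internal Hom. Take $Y=V$.
\end{proof}

The next lemma replaces the standard charts of a Grassmannian. For $\SVec$ the factor $P$ can be ignored, and the $Q_i$ taken to be coordinate subspaces.

\begin{lemma}\label{lemCHART}
Let $X\in\cC'$, and let $P$ be a projective generator of $\cC'$. There are finitely many decompositions $X\ot P=Q_i\oplus Q_i'$ with the following property. For every field $\kappa$ and every quotient $\kappa$-module $Y$ of $\kappa\ot X$, one of the morphisms $\kappa\ot Q_i\to Y\ot P$ is invertible.
\end{lemma}
\begin{proof}
The object $X\ot P$ is projective in $\cC'$ \cite[Proposition 4.2.12]{EGNO}. Write it as a direct sum of indecomposables, and let $Q_i$ run through the partial sums. The module $Y\ot P$ is projective over $\kappa\ot\End(P)$, being filtered by modules $\kappa\ot X'\ot P$. The indecomposable summands still have simple tops after extension to $\kappa$. So for some $i$ the top of $\kappa\ot Q_i$ maps isomorphically onto the top of $Y\ot P$. A morphism of projectives of finite length which is invertible on tops is invertible.
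\end{proof}

An algebra $B$ is zero-dimensional if and only if every $\sO(f)$ is closed. Then $\sO(f)=\sO(e)$ for a unique idempotent $e\in B_0$, and $\Spec B$ is compact Hausdorff. Since minimal primes lift along inclusions of rings,
\begin{equation}\label{eqSURJ}
\Spec B'\to\Spec B\ \text{ is surjective if $B\subset B'$ and $B$ is zero-dimensional.}
\end{equation}

\section{$D$-algebras}

A \emph{$D$-algebra} $B$ is an algebra in the category of $D$-modules in $\cC$. Modules and algebras over $B$ in that category are called \emph{$(B,D)$-modules} and \emph{$(B,D)$-algebras}. The \emph{constants} $V^D$ form the largest subobject of $V$ with trivial action. We call $B\neq 0$ \emph{$D$-simple} if its only $D$-stable ideals are $0$ and $B$.

We use $D$ through its formal group. If $T$ is an algebra which is a finite object, let $\sD(T)$ be the group of coalgebra morphisms $T^\vee\to D$. The coalgebra $D$ is the union of its finite subcoalgebras. So a $D$-action on $V$ is the same as a family of $T$-linear actions of $\sD(T)$ on $T\ot V$, natural in $T$. For a $D$-algebra these actions are by algebra automorphisms.

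For $g\in\sD(T)$, let $\rho_g$ be the composite of $B\to T\ot B$ with $g$. If $V$ is a $(B,D)$-module, then $g$ is a semilinear automorphism of $T\ot V$. Hence
\begin{equation}\label{eqEQ}
\rho_g^*V\simeq T\ot V\quad\text{as $T\ot B$-modules.}
\end{equation}
The largest $D$-stable ideal in an ideal $\fb$ is $\bigcap_{T,g}\rho_g^{-1}(T\ot\fb)$.

\subsection{$D$-simplicity}
In this subsection $B$ is $D$-simple. For ordinary rings the following is proved with Fitting ideals; see Skryabin \cite[Section 1]{Sk1}. We follow the same idea, with a universal property in place of determinants.

\begin{prop}\label{propDUAL}
Every finite $(B,D)$-module $V$ is dualizable. If $V\ne0$, then it is faithfully flat, and all its fibres are non-zero.
\end{prop}
\begin{proof}
Choose an epimorphism $B\ot X\to V$, take $P$ as in Lemma \ref{lemCHART}, and put $W=V\ot P$, with trivial action on $P$. By Lemmas \ref{lemCHART} and \ref{lemNAK}(1), finitely many sets $\sO(f_j)$ cover $\Spec B$ and carry epimorphisms
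\[
q_j:B_{f_j}\ot Q_j\to W_{f_j},
\]
each invertible on at least one fibre. Here the $Q_j$ are summands from Lemma \ref{lemCHART}, possibly repeated. Let $r$ be the largest of their lengths. If $Q_j$ has length $r$, let $\fc_j\subset B_{f_j}$ be the smallest ideal with $\Ker q_j\subset\fc_j\ot Q_j$, namely the image of $\Ker q_j\ot Q_j^\vee$. It is a proper ideal. For the other $j$, put $\fc_j=B_{f_j}$.

Call an algebra morphism $\varphi:B\to B'$ \emph{good} if $\varphi^*W$ is dualizable and all its fibres have length $r$. The morphism
\[
\psi:B\to\prod_jB_{f_j}/\fc_j
\]
is good and non-zero. Let $\varphi$ be any good morphism. Over $B'_{f_j}$ the epimorphism $q_j$ is invertible on all fibres, by comparison of lengths, and so it is invertible. Moreover $B'_{f_j}=0$ if $Q_j$ has length less than $r$. In both cases
\begin{equation}\label{eqKILL}
B_{f_j}\to B'_{f_j}\quad\text{kills }\fc_j.
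\end{equation}
As $B'$ embeds in $\prod_jB'_{f_j}$, we get $\Ker\psi\subset\Ker\varphi$.

By \eqref{eqEQ}, $(\id_T\ot\psi)\rho_g$ is good for every $g\in\sD(T)$. Hence $\Ker\psi$ is $D$-stable, and is therefore zero. Now \eqref{eqKILL} for $\varphi=\psi$ gives $\fc_j=0$ for all $j$. So every $Q_j$ has length $r$, and every $q_j$ is invertible.

Thus $W$ is flat, and faithfully flat unless $r=0$. The same then holds for $V$. Let $Z=\Ker(B\ot X\to V)$. Then $Z_{f_j}\ot P\simeq B_{f_j}\ot Q_j'$ is finite, and $Z$ is a quotient of $Z\ot P$. So $V$ is finitely presented, and Lemma \ref{lemNAK}(4) applies.
\end{proof}

Call a $(B,D)$-module \emph{locally finite} if it is the union of its finite $(B,D)$-submodules.

\begin{corollary}\label{corFIN}
Finite $(B,D)$-modules are closed under subquotients, tensor products and duals. On them each functor $V\mapsto V(x)$ is exact and faithful. Locally finite modules are flat, and faithfully flat if non-zero.
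\end{corollary}
\begin{proof}
A quotient $V/V'$ of a finite module is finitely presented and flat. So $V'$ is finite, and its inclusion stays monic after any tensor product. The groups $\sD(T)$ act on duals by transport of structure. The remaining claims follow from the proposition and passage to directed unions.
\end{proof}

\begin{prop}\label{propMU}
The constants $k=B^D$ form a field. For every $(B,D)$-module $V$, the morphism $\mu:B\ot_kV^D\to V$ is monic. If $U$ is a $k$-module with trivial action, the $(B,D)$-submodules of $B\ot_kU$ are the $B\ot_kU'$ with $U'\subset U$.
\end{prop}
\begin{proof}
A non-zero subobject of $B^D$ generates the unit ideal of $B$, so it is not nilpotent. By (C2), $B^D$ is ordinary, and then it is a field. We have $(B\ot_kU)^D=U$, because $U$ is a directed union of dualizable $k$-modules and tensoring with these preserves limits.

For simple $X$, the $(B,D)$-module $B\ot X$ is simple, since its fibres are. Hence a non-zero submodule of $B\ot_kV^D$ contains a copy of some $B\ot X$, and so has non-zero constants. As $\mu$ is monic on constants, it is monic. Finally, if $V$ is a quotient of $B\ot_kU$, then $V=B\ot_kV^D$, and the kernel is $B\ot_k\Ker(U\to V^D)$.
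\end{proof}

The next result is needed only for the comparison with the definition in \cite{Ma}.

\begin{prop}\label{propART}
If $B$ satisfies the descending chain condition on ideals, then every $(B,D)$-module $V$ is flat.
\end{prop}
\begin{proof}
The ring $B\red$ is a finite product of fields, so all its modules are flat. The kernels of the morphisms $B\to T\ot B\red$ induced by the $\rho_g$ intersect in zero. By the chain condition, and taking a product of finitely many $T$, one of them is an embedding $B\subset B'=T\ot B\red$. By \eqref{eqEQ}, $B'\ot_BV$ is flat over $B'$.

The ideal $\fn_{B'}$ is nilpotent. Put $\fj_n=B\cap\fn_{B'}^n$, so that $\fj_1=\fn_B$. We show by induction that $V/\fj_nV$ is flat over $B/\fj_n$. For the step from $n$ to $n+1$ we may assume $\fn_{B'}^{n+1}=0$. Then $\fj_n\subset\fn_{B'}^n$ are $B\red$-modules, so both arrows in
\[
\fj_n\ot_BV\to\fn_{B'}^n\ot_BV\to B'\ot_BV
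\]
are monic. Hence $\operatorname{Tor}_1^B(B/\fj_n,V)=0$. With the induction hypothesis this gives $\operatorname{Tor}_1^B(Y,V)=0$ for all $B/\fj_n$-modules $Y$. As $\fj_n^2=0$, it holds for all $B$-modules $Y$.
\end{proof}

\subsection{Extension of $D$-actions}
Let $S_B$ be the set of elements of $B_0$ that lie in no minimal prime. It contains all regular elements. The following needs neither pointedness of $D$ nor an Artinian quotient ring; compare \cite[Proposition 3.8]{Ma} and \cite{SVO}.

\begin{prop}\label{propEXT}
Let $B\ne0$ be a $D$-algebra.
\begin{itemize}
\item[(1)] The action extends uniquely to $S_B^{-1}B$. A morphism of $D$-algebras out of $B$ which inverts $S_B$ extends to one out of $S_B^{-1}B$.
\item[(2)] If $B$ is $D$-simple, then $S_B^{-1}B=\Quot(B)$. This algebra is $D$-simple, and its finite $(B,D)$-submodules lie in $B$. In particular $\Quot(B)^D=B^D$.
\item[(3)] If $B$ is a $D$-subalgebra of a $D$-pseudofield $L$, then $S_B$ consists of units of $L$.
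\end{itemize}
\end{prop}
\begin{proof}
(1) Let $T\neq0$ be finite. The spectrum of $T\ot B$ is that of the finite free $B\red$-algebra $T\red\ot B\red$. Its minimal primes are the primes lying over minimal primes. Hence $1\ot S_B\subset S_{T\ot B}$. Conversely, let $t\in S_{T\ot B}$. The norm of its image lies in no minimal prime of $B\red$. By (C3), a power of this norm lifts to some $s\in S_B$. Then $t$ vanishes nowhere on $\Spec(T\ot B_s)$, and so is invertible there. Thus
\[
T\ot S_B^{-1}B=S_{T\ot B}^{-1}(T\ot B).
\]
Every automorphism of $T\ot B$ extends uniquely to the right-hand side. Uniqueness gives the group law, naturality in $T$, and the claim on morphisms.

(2) The kernel of $B\to S_B^{-1}B$ is a proper $D$-stable ideal, so $S_B$ consists of regular elements. Every non-zero ideal of $\Quot(B)$ meets $B$, which gives simplicity. A finite $(B,D)$-submodule of $\Quot(B)/B$ is killed by some $s\in S_B$. Its fibres on $\sO(s)$ vanish, so it is zero by Proposition \ref{propDUAL}.

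(3) The $D$-algebra $L\ot_BS_B^{-1}B$ contains $S_B^{-1}B\ne0$, so $L$ embeds in it. Hence $S_B\subset S_L$. All primes of $L_0$ are minimal, so $S_L$ consists of units.
\end{proof}

\section{PV extensions}\label{secPV}

In this section $K$ is any $D$-simple $D$-algebra, and $k=K^D$.

\subsection{Principal algebras}
Takeuchi's condition on a $(K,D)$-algebra $A$ is
\begin{equation}\label{eqA1}
A\cdot(A\ot_KA)^D=A\ot_KA.
\end{equation}

\begin{definition}\label{defPRI}
A \emph{principal algebra} over $K$ is a $D$-simple, locally finite $(K,D)$-algebra $A$ which satisfies $A^D=k$ and \eqref{eqA1}.
\end{definition}

Such an $A$ is faithfully flat over $K$. With $H=(A\ot_KA)^D$, we identify $A\ot_KA=A\ot_kH$ by Proposition \ref{propMU}.

\begin{lemma}\label{lemPRI}
Let $E$ be a $D$-simple $(K,D)$-algebra with $E^D=k$. Every locally finite $(K,D)$-subalgebra $A\subset E$ satisfying \eqref{eqA1} is principal.
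\end{lemma}
\begin{proof}
Put $H=(A\ot_KA)^D$. By flatness $A\ot_KA\subset E\ot_KA$. The morphism $E\ot_kH\to E\ot_KA$ is epic by \eqref{eqA1}, and monic by Proposition \ref{propMU}. It restricts to $A\ot_kH\simeq A\ot_KA$.

Let $\fb\subset A$ be a $D$-stable ideal. Then $E\ot_K\fb=E\ot_k\fh$ for some $\fh\subset H$. As $A/\fb$ is $K$-flat, $A\ot_K(A/\fb)$ embeds in $E\ot_k(H/\fh)$. Hence $A\ot_K\fb=A\ot_k\fh$. The multiplication of $A$ maps the left-hand side onto $\fb$, and maps $\fh$ into $A^D=k$. So $\fb$ is $0$ or $A$.
\end{proof}

A $(K,D)$-algebra $B$ \emph{splits} a finite $(K,D)$-module $V$ if $B\ot_KV\simeq B\ot_kU$ as $(B,D)$-modules, for some $k$-module $U$ with trivial action.

\begin{prop}\label{propGEN}
Let $E$ be as in Lemma \ref{lemPRI}, and suppose that it splits every member of a family $\cV$ of finite $(K,D)$-modules. Then there is a smallest $(K,D)$-subalgebra $K\langle\cV\rangle\subset E$ which splits $\cV$. It is principal, and it is finitely generated over $K$ if $\cV$ is finite. Moreover, every principal algebra is $K\langle\cV\rangle$ for the family $\cV$ of its finite submodules.
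\end{prop}
\begin{proof}
For $V\in\cV$ put $U=(E\ot_KV)^D$, so that $\mu:E\ot_kU\to E\ot_KV$ is invertible. Looking at a fibre shows that $U$ is a finite $k$-module. By duality, $\mu$ and $\mu^{-1}$ correspond to morphisms of $(K,D)$-modules
\begin{equation}\label{eqCOEF}
V^\vee\ot_kU\to E,\qquad V\ot_kU^\vee\to E.
\end{equation}
These are the entries of a fundamental matrix and of its inverse. A splitting over a subalgebra $B$ extends to $\mu$. So $B$ splits $V$ if and only if $\mu$ and $\mu^{-1}$ are defined over $B$, that is, if and only if $B$ contains both images in \eqref{eqCOEF}.

Let $A$ be generated over $K$ by these images, for all $V\in\cV$. It is a sum of quotients of tensor products of the sources in \eqref{eqCOEF}. These tensor products are finite and are split by $A$. So $A$ is locally finite and satisfies \eqref{eqA1}, and Lemma \ref{lemPRI} applies.

Finally, let $A$ be principal and $V\subset A$ finite. Proposition \ref{propMU}, applied to $A\ot_KV\subset A\ot_kH$, shows that $A$ splits $V$. The inclusion $V\to A$ is $\mu^{-1}:V\to A\ot_kU$ followed by the morphism $U\to k$ induced by multiplication. Hence $V\subset K\langle V\rangle$.
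\end{proof}

We call $A=K\langle\cV\rangle$ a \emph{principal algebra for} $\cV$. A morphism between two principal algebras for $\cV$ is monic by simplicity and epic by minimality, so it is invertible.

Let $A$ be principal, and let $\theta:A\to A\ot_KA=A\ot_kH$ be the inclusion of the second factor. For a $k$-algebra $T$ in $\cC$ with trivial action, let $\G(T)$ be the monoid of $T$-linear endomorphisms of the $(K,D)$-algebra $A\ot_kT$. Write $\Sp_k(B)$ for the functor represented by a $k$-algebra $B$.

\begin{prop}\label{propGRP}
$\G$ is an affine group scheme, represented by $H$. It acts on $\X=\Sp_k(A)$ from the right through $\theta$, and
\begin{equation}\label{eqTORS}
\X\times\G\to\X\times_{\Sp_k(K)}\X,\qquad(x,g)\mapsto(x,xg)
\end{equation}
is an isomorphism. If $A$ is finitely generated over $K$, then $H$ is so over $k$.
\end{prop}
\begin{proof}
An element of $\G(T)$ is a $(K,D)$-algebra morphism $A\to A\ot_kT$, or equivalently an $(A,D)$-algebra morphism $A\ot_kH\to A\ot_kT$. On taking constants, this is a $k$-algebra morphism $g:H\to T$, and $g$ corresponds to $(\id\ot g)\theta$. So $H$ represents $\G$, and \eqref{eqTORS} is the identification $A\ot_KA=A\ot_kH$.

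If $x\in\X(T)$ and $g\in\G(T)$, then \eqref{eqTORS} gives $h$ with $xgh=x$, whence $gh=1$. So $\G(T)$ is a group when $\X(T)\ne\emptyset$. For general $T$, an endomorphism thus becomes invertible over the faithfully flat $T$-algebra $A\ot_kT$, and so is invertible. The last claim follows from $A\ot_KA=A\ot_kH$.
\end{proof}

\subsection{Definition of PV extensions}

\begin{prop}\label{propZERO}
If $K$ is a $D$-pseudofield and $A$ is principal over $K$, then $\Quot(A)$ is a $D$-pseudofield with constants $k$.
\end{prop}
\begin{proof}
By Proposition \ref{propEXT} it suffices to show that $\sO(a)$ is closed in $\Spec\Quot(A)$ for each $a\in A_0$. The element $a$ lies in a finitely generated principal subalgebra $A'$. Being locally finite over $A'$, the algebra $A$ is flat over it, so $\Quot(A')\subset\Quot(A)$. We may therefore assume that $A$ is finitely generated.

By \eqref{eqTORS}, each fibre of $\Spec A\to\Spec K$ becomes, after a field extension, homeomorphic to a base change of the ordinary algebraic group $\Spec\ol H$. So all fibres have the same pure dimension $n$. Their generic points are the minimal primes of $A_0$.

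Fix $x\in\Spec K$. By (C3), choose $b\in A_0$ so that exactly one of $a,b$ vanishes at each generic point of the fibre over $x$. Let $Z$ be the set of points of the zero locus of $a+b$ at which its fibre over $\Spec K$ has dimension at least $n$. By Chevalley's semicontinuity theorem \cite[13.1.3]{EGA}, $Z$ is closed. The image of $Z\cup\sO(ab)$ in the Hausdorff space $\Spec K$ is compact and misses $x$. So it misses a closed and open neighbourhood of $x$.

Patching finitely many such $b$ by idempotents of $K_0$, we obtain $b\in A_0$ with $ab$ nilpotent and $a+b\in S_A$. Then $\Spec\Quot(A)$ is the disjoint union of $\sO(a)$ and $\sO(b)$.
\end{proof}

\begin{definition}\label{defPV}
A \emph{PV extension} of a $D$-pseudofield $K$ (for $\cV$) is an extension $L=\Quot(A)$, where $A$ is a principal algebra over $K$ (for $\cV$). Its \emph{Galois group} is $\G(L|K)=\Sp_k(H)$.
\end{definition}

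By Proposition \ref{propEXT}(2), $A$ is the union of the finite $(K,D)$-submodules of $L$. So $L|K$ determines $A$.

\section{Galois correspondence}\label{secGAL}

Let $L|K$ be a PV extension with principal algebra $A$ and group $\G=\Sp_k(H)$. Let $\F=\Sp_k(H/\fa)$ be a closed subgroup scheme. For $C=A$ or $C=L$, put
\[
C_{\F}=(C\ot_KC)/(\fa).
\]
Let $\alpha,\beta:C\to C_{\F}$ be given by the two factors. The algebra of \emph{invariants} $C^{\F}$ is their equalizer, a $(K,D)$-subalgebra of $C$.

We have $A_{\F}=A\ot_kH/\fa$, and here $\beta$ is the coaction of $\F$. Through each of $\alpha$ and $\beta$, the algebra $A_{\F}$ is a locally finite, hence flat, $(A,D)$-module. So it embeds in its localization $L_{\F}$, and
\begin{equation}\label{eqREC}
\fa=\Ker(H\to L_{\F}).
\end{equation}

The following proposition supplies enough invariants. They are the coordinates of an $\F$-invariant map to a Grassmannian. Over a field, the argument amounts to the row reduction underlying Sweedler's theorem on corings \cite{Sw}.

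\begin{prop}\label{propKEY}
Let $C=A$ or $C=L$, and put $M=C^{\F}$. Assume that a basic open subset of $\Spec C$ is closed whenever its preimages under $\alpha$ and $\beta$ agree; this always holds for $C=L$. Then $\fa$ maps to zero in $C\ot_MC$.
\end{prop}
\begin{proof}
Let $V\subset A$ be a finite $(K,D)$-submodule, generated over $K$ by a finite object $X\subset V$. Put $U=(A\ot_KV)^D$. Then $H$ is the directed union of such $U$. Let $N$ be the kernel of
\[
\lambda:C\ot X\twoheadrightarrow C\ot_KV=C\ot_kU\to C\ot_kH/\fa.
\]
Then $N$ maps onto $C\ot_k(U\cap\fa)$, so it suffices to show that $N$ maps to zero in $C\ot_MC$. The quotient
\[
Y=(C\ot X)/N=C\ot_k\bigl(U/(U\cap\fa)\bigr)
\]
is dualizable, and the formation of $\Ker\lambda$ commutes with every base change.

\emph{Step 1: $\alpha^*N=\beta^*N$ in $C_{\F}\ot X$.}
The case $C=L$ follows from the case $C=A$ by localization. Let $x\in\X(T)$, and let $u\in\F(T\ot_kH/\fa)$ be the universal point. Then $x^*\lambda$ is the $T$-linear extension of the restriction to $X$ of $xu:A\to T\ot_kH/\fa$. For $\gamma\in\F(T)$, the point $x\gamma u$ differs from $xu$ by a $T$-algebra automorphism of $T\ot_kH/\fa$, namely left translation by $\gamma$. Hence $(x\gamma)^*N=x^*N$. Now take $T=A_{\F}$, $x=\alpha$ and $\gamma$ the universal point, so that $x\gamma=\beta$.

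\emph{Step 2: $N$ is generated by $N\cap(M\ot X)$.}
Take $X\ot P=Q_i\oplus Q_i'$ as in Lemma \ref{lemCHART}. Let $q_i$ and $q_i'$ be the morphisms from $C\ot Q_i$ and $C\ot Q_i'$ to $Y\ot P$. Let $Z_i\subset\Spec C$ be the set of points at which $q_i$ is invertible on the fibre. These sets cover $\Spec C$.

Applying $\Hom(P,-)$ to $C\red\ot_Cq_i$ gives a matrix over $C\red$. Either $Z_i$ is empty, or the matrix is square and $Z_i$ is the non-vanishing locus of its determinant. So $Z_i$ is a basic open set. Its two preimages agree by Step 1. By hypothesis, $Z_i=\sO(e_i)$ for an idempotent $e_i\in C_0$. The idempotents $\alpha(e_i)$ and $\beta(e_i)$ define the same open set, so they are equal, and $e_i\in M$.

Over $e_iC$ the morphism $q_i$ is invertible by Lemma \ref{lemNAK}(2), and $e_iN\ot P$ is the graph of $-q_i^{-1}q_i'$. By Step 1 this last morphism has the same base change along $\alpha$ and $\beta$. So the corresponding morphism $Q_i'\ot Q_i^\vee\to e_iC$ has its image in $M$. Hence $N\ot P$ is generated by its intersection with $M\ot X\ot P$. The claim follows, as $-\ot P$ is exact and faithful.

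\emph{Step 3.}
Composing $\lambda$ with the counit gives the multiplication $C\ot X\to C$, which therefore kills $N$. On $M\ot X$, the morphism to $C\ot_MC$ is this multiplication followed by the inclusion of the second factor. So it kills $N\cap(M\ot X)$, and by Step 2 the image of $N$ is zero.
\end{proof}

\begin{theorem}[Galois correspondence, I]\label{thmGAL1}
Every zero-dimensional intermediate $D$-algebra $M$ of $L|K$ is a $D$-pseudofield, and $L|M$ is a PV extension with principal algebra $AM$. The assignments
\[
M\mapsto\G(L|M),\qquad\F\mapsto L^{\F}
\]
are mutually inverse bijections between these algebras and the closed subgroup schemes of $\G(L|K)$.
\end{theorem}
\begin{proof}
By \eqref{eqSURJ}, a proper ideal of $M$ generates a proper ideal of $L$. So $M$ is $D$-simple. The algebra $B=AM$ is locally finite over $M$, and $B\ot_MB$ is a quotient of $B\ot_KA=B\ot_kH$. By Lemma \ref{lemPRI}, $B$ is principal over $M$. By Proposition \ref{propEXT}(3), $\Quot(B)=L$.

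Let $H'=(B\ot_MB)^D$. The natural morphism $\pi:H\to H'$ is epic, because $B\ot_k\pi$ is. The coaction of $H'$ on $B$ restricts to $(\id\ot\pi)\theta$ on $A$. Thus each $g\in\G(L|M)(T)$ preserves $A\ot_kT$ and induces $g\pi\in\G(T)$ on it. So $\pi$ identifies $\G(L|M)$ with a closed subgroup scheme $\F'=\Sp_k(H/\fa')$. Localizing the second factor in $L\ot_MB=L\ot_kH/\fa'$ gives
\begin{equation}\label{eqLML}
L\ot_ML=L_{\F'}.
\end{equation}
The algebra $L$ is flat over $M$, being a localization of $B$. It is faithfully flat by \eqref{eqSURJ} and Lemma \ref{lemNAK}(3). Hence $M$ is the equalizer of $L\rightrightarrows L\ot_ML$, that is, $M=L^{\F'}$.

Conversely, let $\F=\Sp_k(H/\fa)$ be given, and put $M=L^{\F}$. For $a\in M_0$, let $e\in L_0$ be the idempotent with $\sO(e)=\sO(a)$ in $\Spec L$. Then $\alpha(e)=\beta(e)$, so $e\in M$. The inverse of the unit $ea+1-e$ also lies in $M$, and $(1-e)a$ is nilpotent. So $\sO(a)=\sO(e)$ in $\Spec M$ too, and $M$ is zero-dimensional.

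Let $\F'$ and $\fa'$ be attached to this $M$ as above. The projection $L\ot_KL\to L_{\F}$ factors through $L\ot_ML$, so $\fa'\subset\fa$ by \eqref{eqREC} and \eqref{eqLML}. Proposition \ref{propKEY} gives $\fa\subset\fa'$. Hence $\F'=\F$.
\end{proof}

\begin{theorem}[Galois correspondence, II]\label{thmGAL2}
Let $M=L^{\F}$. Then $M|K$ is a PV extension if and only if $\F$ is normal. In that case its principal algebra is $A^{\F}$, and $\G(M|K)=\Sp_k(H^{\F})$.
\end{theorem}
\begin{proof}
\emph{``Only if''.} Let $B$ be the principal algebra of $M|K$. It is locally finite, so $B\subset A$ and $J=(B\ot_KB)^D\subset H$. Restriction is a homomorphism $\G\to\G(M|K)$, whose kernel is defined by the augmentation ideal $J^+$. Now $J^+$ generates the kernel of $B\ot_KB\to B$, hence also that of $L\ot_KL\to L\ot_BL=L\ot_ML$. By \eqref{eqREC} and \eqref{eqLML}, the kernel of the restriction is $\F$. So $\F$ is normal.

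\emph{``If''.} Put $B=A^{\F}$, and let $J=H^{\F}$ be the invariants under right translation. Under \eqref{eqTORS}, the action of $\F$ on the second factor $\X$ is right translation on $\G$. By flatness, taking invariants gives $A\ot_KB=A\ot_kJ$. The action on the first factor induces left translation on $H$, which fixes $J$ because $\F$ is normal. Taking invariants again gives $B\ot_KB=B\ot_kJ$. By Lemma \ref{lemPRI}, $B$ is principal. So $K'=\Quot(B)\subset M$ is a PV extension of $K$ with group $\Sp_k(J)$.

It remains to prove $K'=M$. Replace $K$ by $K'$, and so $A$ by $S_B^{-1}A$. Then $A^{\F}=K$ and $H^{\F}=k$, and we must show $\fa=0$. For an affine supergroup scheme, the ideal of a closed normal subgroup $\F$ is generated by the $\F$-invariants in the augmentation ideal \cite[Theorem 5.9]{M}. This settles characteristic zero.

In characteristic $p$, we use the same fact for ordinary affine group schemes \cite[16.3]{Wa}, applied to the normal subgroup $\Spec\ol{H/\fa}$ of $\Spec\ol H$. Let $h\in\ol H$ be an invariant with counit zero. By (C3), a power of $h$ lifts to $h'\in H_0$. By (C2), the coaction of $h'$ differs from $h'\ot1$ by a nilpotent element of $(H\ot_kH/\fa)_0$. So $h'^{\,p^r}\in H^{\F}=k$ for large $r$, and $h$ is nilpotent. Therefore $\fa\subset\fn_H$, and $\Spec A_{\F}=\Spec(A\ot_KA)$.

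A basic open subset of $\Spec A$ whose two preimages agree is thus a union of fibres over $\Spec K$. Its image in $\Spec K$ is compact, hence closed, and so the set itself is closed. Proposition \ref{propKEY} with $C=A$ shows that $\fa$ maps to zero in $A\ot_KA$. So $\fa=0$.
\end{proof}

\begin{rem}
If $\Spec L$ is finite, an intermediate $D$-algebra $M$ is zero-dimensional as soon as it contains the inverses of those of its elements that are units of $L$. Indeed, $S_M$ then consists of units of $M$ by Proposition \ref{propEXT}(3). Since $M_0$ has finitely many minimal primes, prime avoidance shows that all its primes are minimal.
\end{rem}

\begin{example}\label{exPAR}
The correspondence does not hold in every symmetric tensor category. Let $\Pi\subset\mathsf{SL}_3(\mathbb C)$ be the stabilizer of a line, and work with rational $\Pi$-modules. Take $K=\mathbb C$, $A=\mathcal O(\mathsf{SL}_3)$ and $D=U(\mathfrak{sl}_3)$, where $\Pi$ acts by conjugation and $D$ by infinitesimal left translations. Then $A$ is principal with group $\G=\mathsf{SL}_3$, and $\F=\Pi$ is a closed subgroup in this category.

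An $\F$-invariant of $L=\Quot(A)$ is a rational function on $\mathsf{SL}_3/\Pi=\mathbb P^2$ which lies in a finite-dimensional $\Pi$-module. No curve in $\mathbb P^2$ is $\Pi$-stable, so the function has no poles. Hence $L^{\F}=\mathbb C=L^{\G}$.
\end{example}

\section{Characterizations of PV extensions}

An extension $L|K$ of $D$-pseudofields is a \emph{minimal splitting extension} for a family $\cV$ of finite $(K,D)$-modules if $L$ splits $\cV$ and no smaller intermediate $D$-pseudofield does.

\begin{theorem}\label{thmCHA}
For an extension $L|K$ of $D$-pseudofields with $L^D=K^D$, the following are equivalent.
\begin{itemize}
\item[(a)] $L|K$ is a PV extension.
\item[(b)] $L$ is flat over $K$, and $L=\Quot(A)$ for an intermediate $D$-algebra $A$ satisfying \eqref{eqA1}.
\item[(c)] $L|K$ is a minimal splitting extension for some family $\cV$.
\end{itemize}
The principal algebra is then the $A$ of \textup{(b)}, and is $K\langle\cV\rangle$ for the $\cV$ of \textup{(c)}. It is finitely generated if and only if $\cV$ can be taken to be a single module. If $K$ is Artinian, the flatness in \textup{(b)} is automatic.
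\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(a). By \eqref{eqSURJ}, $L$ is faithfully flat over $K$. By \eqref{eqA1} and Proposition \ref{propMU}, $L\ot_KA=L\ot_kH'$ with $H'=(L\ot_KA)^D$. Let $X\subset A$ be a finite object. Then $1\ot X\subset L\ot_kU$ for a finite $k$-module $U\subset H'$. Let $V\supset X$ be the preimage of $L\ot_kU$ under the $(K,D)$-linear morphism $A\to L\ot_KA$. Then $L\ot_KV\subset L\ot_kU$ is finite by Corollary \ref{corFIN}, and so $V$ is finite. Thus $A$ is locally finite, and Lemma \ref{lemPRI} applies.

(a)$\Leftrightarrow$(c). An intermediate $D$-pseudofield splits $\cV$ if and only if it contains $K\langle\cV\rangle$. By Proposition \ref{propEXT}(3) it then contains $\Quot(K\langle\cV\rangle)$, which is a $D$-pseudofield by Proposition \ref{propZERO}. So $L$ is a minimal splitting extension for $\cV$ exactly when it is a PV extension for $\cV$. By Proposition \ref{propGEN}, every principal algebra arises from some $\cV$, and a finitely generated one from a single finite submodule.

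The last claim is Proposition \ref{propART}.
\end{proof}

\section{Unique existence of PV extensions}

In this section $K$ is $D$-simple, and $k=K^D$ is algebraically closed. For one module we follow the classical plan of passing to a simple quotient of a universal solution algebra; compare \cite{De,Mau,PS}.

\begin{lemma}\label{lemCONST}
A $D$-simple, locally finite and finitely generated $(K,D)$-algebra $E$ has $E^D=k$.
\end{lemma}
\begin{proof}
Suppose that $c\in E^D\setminus k$, so that $c$ is transcendental over $k$. By Proposition \ref{propMU}, $K\ot_kk[c]\to E$ is monic, and its cokernel is flat. So, for a residue field $\kappa$ of $K$, the polynomial ring $\kappa[c]$ embeds in $\kappa\ot_KE$. By (C2) it embeds in the finitely generated $\kappa$-algebra $(\kappa\ot_KE)\red$. By Chevalley's theorem, the resulting dominant map to the affine line omits only finitely many points. But it omits every $a\in k$, since $c-a$ is invertible in the field $E^D$. This is a contradiction.
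\end{proof}

\begin{theorem}\label{thmUEX}
Every family $\cV$ of finite $(K,D)$-modules has a principal algebra, unique up to isomorphism. If $K$ is a $D$-pseudofield, then $\cV$ has a minimal splitting extension with constants $k$, unique up to isomorphism.
\end{theorem}
\begin{proof}
By Proposition \ref{propZERO} and Theorem \ref{thmCHA}, it suffices to prove the first claim.

\emph{Existence for one module $V$.} By Lemma \ref{lemCHART}, some $W=V\ot P$ has a fibre $W(x)\simeq\kappa(x)\ot Q$. Over the $(K,D)$-algebra
\[
\Sym_K\bigl((W^\vee\ot Q)\oplus(W\ot Q^\vee)\bigr)
\]
there are tautological equivariant morphisms, in both directions, between the base changes of $K\ot Q$ and $W$. Let $B$ be the quotient by the relations which say that they are mutually inverse. These relations are images of morphisms of $(K,D)$-modules. So $B$ is a locally finite, finitely generated $(K,D)$-algebra. It is non-zero, since it has a $K$-algebra morphism to $\kappa(x)$.

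Let $E$ be a $D$-simple quotient of $B$. Then $E^D=k$ by Lemma \ref{lemCONST}. The algebra $E$ splits $W$, and so it splits the quotient $V$ of $W$, by Proposition \ref{propMU}. Now apply Proposition \ref{propGEN}.

\emph{Uniqueness for one module.} Let $A$ and $A'$ be principal for $V$. The algebra $A\ot_KA'$ is non-zero by faithful flatness. A $D$-simple quotient $E$ of it has constants $k$ by Lemma \ref{lemCONST}. Both $A$ and $A'$ map isomorphically onto $K\langle V\rangle\subset E$.

\emph{Families.} Let $A'$ be principal for a subfamily $\cV'$, and let $V\in\cV$. By the minimality in Proposition \ref{propGEN}, an $(A',D)$-algebra is principal over $K$ for $\cV'\cup\{V\}$ if and only if it is principal over $A'$ for $A'\ot_KV$. The two preceding steps apply to the base $A'$, since it is $D$-simple with constants $k$. Also, a directed union of principal algebras is principal. After well-ordering $\cV$, transfinite induction therefore constructs a principal algebra for $\cV$, and an isomorphism between any two.
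\end{proof}

\begin{example}
Let $K=R$ be algebraically closed of characteristic $p$, and let $D=R[\partial]$ with $\partial$ primitive. The PV extension for $\partial y=y$ is $R[y]/(y^p-1)$, which is not reduced. So the theorem would be false if the extension were required to be a SUSY field.
\end{example}

\section{Reduction to the purely even theory}\label{secRED}

Now let $\cC=\SVec$, over any field of characteristic $\ne2$. Let $\fg=\fg_0\oplus\fg_1$ be the Lie superalgebra of primitives of $D$. We use the following from \cite[Theorem 3.6]{M}: the increasing monomials in an ordered basis of $\fg_1$ form a basis of $D$ as a left $\uD$-module.

For a $D$-superalgebra $B$, the ideal $I_B=(B_1)$ is $\uD$-stable. We call $B$ \emph{odd-finite} if $B_1$ is a finitely generated $B_0$-module.

\subsection{The structure of $D$-simple superalgebras}
The following extends \cite[Proposition 3.6]{Ma} and sharpens \cite[Proposition 3.7(1)]{Ma} for odd-finite algebras.

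\begin{prop}\label{propSTR}
Let $B$ be $D$-simple and odd-finite, and put $I=I_B$.
\begin{itemize}
\item[(1)] $\ol B$ is $\uD$-simple, and $B^D\to\ol B^{\uD}$ is bijective.
\item[(2)] $I/I^2$ is projective over $\ol B$, and $\wedge_{\ol B}(I/I^2)\simeq\bigoplus_nI^n/I^{n+1}$.
\item[(3)] The map $\ol B\ot\fg_1\to(I/I^2)^\vee$ given by the action is surjective.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: odd coordinates.}
Let $J\supset I$ be a maximal proper $\uD$-stable ideal, and put $C=B/J$. The action induces a $C$-linear map $C\ot_{B_0}B_1\to\Hom_R(\fg_1,C)$. It is $\uD$-linear when $\uD$ acts on $\fg_1$ by conjugation. Its image $\Omega$ is a finite $(C,\uD)$-module, so it is projective by Proposition \ref{propDUAL}. The cokernel of $C\ot\fg_1\to\Omega^\vee$ is projective for the same reason, and its dual is zero. So this map is surjective.

We can therefore cover $\Spec B$ by finitely many $\sO(f)$ with the following data: elements $t_1,\dots,t_r\in B_1$ which give a basis of $\Omega_f$, and derivations $\partial_1,\dots,\partial_r\in(B_f)_0\fg_1$ of $B_f$ with
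\[
\partial_it_j=\delta_{ij}.
\]
Indeed, near a point of $\Spec C$ we first achieve this modulo $J$, and then invert the matrix $(\partial_it_j)$. Near any other point we take $f\in J$ and $r=0$. For $\sigma\subset\{1,\dots,r\}$, write $t_\sigma$ and $\partial_\sigma$ for the increasing products, and write $(t)$ for the ideal $(t_1,\dots,t_r)$.

\emph{Step 2: if $b\in B_f$ and $\partial_\sigma b\in J_f$ for all $\sigma$, then $b=0$.}
Let $\cL=B_f\fg$, a Lie superalgebra of derivations of $B_f$. Let $\cL'\subset\cL$ consist of those which kill all $t_j$, so that $\cL=\cL'+\sum_iB_f\partial_i$. Even elements of $\cL$ preserve $J_f$, because $\fg_0\subset\uD$ and $B_1\subset J$. Odd elements of $\cL'$ induce zero on $\Omega_f$, so they map all of $B_f$ into $J_f$. Thus $\cL'$ preserves $J_f$.

Let $\cU$ be the algebra of operators generated by $B_f$ and $\cL$. Reordering factors changes a word only by shorter words, and $\partial_i^2=\frac12[\partial_i,\partial_i]\in\cL$. So $\cU$ is spanned over $B_f$ by the operators $w\partial_\sigma$, where $w$ is a word in $\cL'$. Hence
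\[
J'_f:=\{b\in B_f:\cU b\subset J_f\}=\{b\in B_f:\partial_\sigma b\in J_f\text{ for all }\sigma\}.
\]
The first description shows that $J'_f$ is an ideal, independent of the coordinates. The second shows that it commutes with further localization, since $\partial_\sigma(s^{n+r}b)\in s^n\sum_\tau B_f\partial_\tau b$ for even $s$. So the $J'_f$ are the localizations of an ideal $J'$ of $B$. Every monomial in $\fg_1$ maps $J'$ into $J$, whence $DJ'\subset J$. By $D$-simplicity, $J'=0$.

\emph{Step 3: $J=I$.}
Modulo $(t)$, the element $\partial_\tau(t_\sigma c)$ is zero unless $\sigma\subset\tau$, and is $\pm c$ if $\sigma=\tau$. By recursion on the size of $\sigma$, every $b\in B_f$ thus has a correction
\begin{equation}\label{eqCORR}
b'=b-\sum_{\sigma\ne\emptyset}t_\sigma c_\sigma\quad\text{with}\quad\partial_\tau b'\in(t)\ \text{ for all }\tau\ne\emptyset.
\end{equation}
If $b\in J_f$, then $b'=0$ by Step 2. So $J_f=(t)=I_f$. Hence $\ol B=C$ is $\uD$-simple and $I/I^2=\Omega$, which proves (3). Applying the $\partial_\sigma$ shows that the $t_\sigma$ with $|\sigma|=n$ are a basis of $(I^n/I^{n+1})_f$. This proves (2).

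\emph{Step 4: constants.}
The map $B^D\to\ol B^{\uD}$ is injective, as $B^D$ is a field. Let $c\in\ol B^{\uD}$, and let $b'\in B_f$ be the correction \eqref{eqCORR} of a lift of $c$. Since $\fg_0c=0$, we have $\cL'b'\subset I_f$. The spanning set of $\cU$ then gives $ub'\in I_f$ for every $u\in\cU$ with $u1=0$. By Step 2, two lifts of $c$ with this property agree. So the local elements $b'$ glue to some $b\in B$.

Non-empty monomials in $\fg_1$ map $b$ into $I$. So $D^+b\subset I$, where $D^+$ is the augmentation ideal. The $D$-stable subspace $D^+b$ thus generates a proper ideal, and is zero. Hence $b\in B^D$.
\end{proof}

\begin{rem}\label{remCOMP}
In the setting of \cite{Ma}, a $D$-simple SUSY field is an Artinian $D$-pseudofield, and its finite $(K,D)$-modules are free by Proposition \ref{propDUAL}. By Theorem \ref{thmCHA}, the SUSY PV extensions of \cite[Definition 4.14]{Ma} are PV extensions in our sense. The function SUSY field attached there to $\F$ is our $L^{\F}$, by Step 3 of the proof of \cite[Proposition 5.4]{Ma}.

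Our intermediate algebras $M$ are then automatically SUSY fields. Indeed, $M$ is Noetherian by faithful flatness, and $\ol M$ embeds in the field $\ol L$ by Proposition \ref{propSTR}(1). So $\ol M$ is a field, and Proposition \ref{propSTR}(2) gives smoothness by \cite[Remark 2.5]{Ma}.

Likewise, let $D=U(\fg)$ in characteristic zero, and let $L$ be given by Theorem \ref{thmUEX} for one module. Then $L$ is Noetherian. It is local, since derivations kill idempotents. The $\uD$-simple ring $\ol L$ is reduced, since derivations preserve the nilradical. So $L$ is a SUSY field.
\end{rem}

\subsection{The equivalence}
From now on $K$ is $D$-simple and odd-finite. The field $k=K^D=\ol K^{\uD}$ is arbitrary. For a family $\cV$, let $\wt\cV$ be the family of $(\ol K,\uD)$-modules $\wt V=\ol K\ot_KV$. A $\uD$-simple superalgebra is purely even, so the principal algebras for $\wt\cV$ are ordinary PV rings.

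\begin{theorem}\label{thmRED}
The functor $A\mapsto\ol A$ is an equivalence from the principal algebras over $(K,D)$ for $\cV$ to the principal algebras over $(\ol K,\uD)$ for $\wt\cV$. The group of $\ol A$ is the even part $\G_{\mathrm{ev}}=\Sp_k(\ol H)$ of the group of $A$. If $K$ is a $D$-pseudofield, then $L\mapsto\ol L$ is the corresponding equivalence of PV extensions.
\end{theorem}
\begin{proof}
If $\cV$ is finite, then $A$ is odd-finite, so $\ol A$ is $\uD$-simple with constants $k$ by Proposition \ref{propSTR}. Passing to a direct limit gives the same for any $\cV$. The algebra $\ol A$ splits $\wt\cV$ and is generated by the reductions of the images in \eqref{eqCOEF}. So it is principal for $\wt\cV$. Reducing $\theta$ and the identity $A\ot_KA=A\ot_kH$ identifies its group with $\Sp_k(\ol H)$. Also $\ol{\Quot(A)}=\Quot(\ol A)$, since $S_A$ maps onto $S_{\ol A}$.

To construct a quasi-inverse, let $A'$ be principal for $\wt\cV$, and put
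\[
E=\Hom_{\uD}(D,A').
\]
The functor $\Hom_{\uD}(D,-)$ is right adjoint to restriction, which is symmetric monoidal. So $E$ is a $(K,D)$-superalgebra under convolution, and $E^D=A'^{\uD}=k$. Evaluation at $1$ is a morphism $\mathrm{ev}:E\to A'$. It is surjective, because $1$ belongs to a $\uD$-basis of $D$.

We claim that $E$ is $D$-simple. By adjunction, a non-zero $D$-stable ideal has non-zero image in $A'$. So it contains an even $b$ with $b(1)=1$. Then $1-b$ vanishes on $\uD$. On a finite-dimensional subcoalgebra $C\subset D$, it therefore lies in the nilpotent ideal $I_{C^\vee}\ot A'$ of $C^\vee\ot A'$. So the series $\sum_n(1-b)^n$ is finite on each $C$, and defines an inverse of $b$ in $E$.

Next, $E$ splits each $V\in\cV$. A splitting $A'\ot_KV\simeq A'\ot_kU$ gives by adjunction a $(K,D)$-linear map $V\to E\ot_kU$, hence a morphism $E\ot_KV\to E\ot_kU$. This becomes invertible along $\mathrm{ev}$, and so on some fibre. By Corollary \ref{corFIN} it is invertible.

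Let $\Phi(A')=K\langle\cV\rangle\subset E$. Evaluation gives a morphism $\ol{\Phi(A')}\to A'$ of principal algebras for $\wt\cV$, which is necessarily invertible. For $A$ principal for $\cV$, the unit $A\to\Hom_{\uD}(D,\ol A)$ is injective by simplicity, and its image is $\Phi(\ol A)$ by minimality. So $\Phi$ is a quasi-inverse.
\end{proof}

In particular, over any field of constants, $\cV$ has a PV extension, or a unique one, exactly when $\wt\cV$ does.

\begin{example}\label{exINF}
Odd-finiteness is needed. Let $K=\wedge(t_1,t_2,\dots)$, and let $D$ be the exterior algebra on the odd primitives $\partial_i=\partial/\partial t_i$. Let $E\supset K$ be the algebra of all formal sums of monomials. Both are $D$-simple with constants $R$, since each non-zero homogeneous element has an invertible iterated derivative. The element
\[
y=\prod_{i\ge1}(1+t_{2i-1}t_{2i})\in E\setminus K
\]
satisfies $\partial_{2i-1}y=t_{2i}y$ and $\partial_{2i}y=-t_{2i-1}y$. So $K[y^{\pm1}]$ is principal for $V=Ky$, and its group is a non-trivial subgroup scheme of the multiplicative group. But $\ol K=\uD=R$, so the group of $\wt V$ is trivial.
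\end{example}

\subsection{The odd part of the Galois supergroup}
Put
\[
\fs=\Ker\bigl(\ol K\ot\fg_1\to(I_K/I_K^2)^\vee\bigr).
\]
Let $V$ be a finite $(K,D)$-module. For $\nu=\sum_jc_j\ot\xi_j\in\fs$, the map $V\to\wt V$, $v\mapsto\sum_jc_j\,\ol{\xi_jv}$, induces an odd $\ol K$-linear endomorphism $\nu_V$ of $\wt V$, by the Leibniz rule. Let $\fs(V)$ be the module of all $\nu_V$.

Let $A$ be principal for $V$, with group $\G$, and put $U=(A\ot_KV)^D$. The group $\G$ acts on $U$ through $A$. As $A$ is generated by the images in \eqref{eqCOEF}, $H$ is generated by the matrix coefficients of $U$ and $U^\vee$. So $\G$ is a closed subgroup of $\mathsf{GL}(U)$. We identify $\ol A\ot_kU=\ol A\ot_{\ol K}\wt V$.

\begin{theorem}\label{thmODD}
As spaces of endomorphisms of this module,
\[
\ol A\ot_k\Lie(\G)_1=\ol A\ot_{\ol K}\fs(V).
\]
In particular,
\[
\dim_k\Lie(\G)_1=\operatorname{rank}\fs(V)\le\dim_R\fg_1-\operatorname{rank}(I_K/I_K^2).
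\]
\end{theorem}
\begin{proof}
Let $\tau$ be an odd variable, and let $x:A\to\ol A\subset\ol A[\tau]$ be the projection. Consider the algebra morphisms $A\to\ol A[\tau]$ which agree with $x$ on $K$ and modulo $\tau$. They are the $x+\tau\delta$, where $\delta:A\to\ol A$ is an odd derivation vanishing on $K$. By \eqref{eqTORS} they are also the points $xg$, where $g=1+\tau\eta$ with $\eta\in\ol A\ot_k\Lie(\G)_1$. Evaluating on $u\in U\subset A\ot_KV$, we find that corresponding $\delta$ and $\eta$ satisfy
\[
\eta(u)=(\delta\ot\id)(u).
\]

The odd derivations $A\to\ol A$ form the module $(I_A/I_A^2)^\vee$. By Proposition \ref{propSTR}(3) for $A$, each of them is induced by some $\nu\in\ol A\ot\fg_1$. By the same proposition for $K$, the map defining $\fs$ is a split surjection. So the derivation $\delta$ induced by $\nu$ vanishes on $K$ exactly when $\nu\in\ol A\ot_{\ol K}\fs$.

Since $\fg_1$ kills $U$, the Leibniz rule gives $(\delta\ot\id)(u)=-\nu_V(u)$ for such $\nu$. Hence the endomorphisms $\eta$ are exactly the $-\nu_V$, which proves the identity. The claim on ranks follows because $\ol A$ is faithfully flat over $\ol K$.
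\end{proof}

\begin{example}
Let $(F,\partial)$ be a differential field of characteristic zero. Let $K=F[t]$ with $t$ odd, and let $D=R[\xi]$, where the odd primitive $\xi$ acts as $\partial/\partial t+t\partial$. Here $\fs=0$. So for every $V$ the Galois supergroup is purely even, and equals the classical differential Galois group of $\wt V$. This agrees with Penkov's equivalence between $\mathcal D$-modules on a supermanifold and on its reduction \cite{Pe}.
\end{example}

\end{document}
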